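\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Signed graphs and the maximum number of lines\\ with angles $\arccos\alpha$ and $90^\circ$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N_\alpha(d)$ be the maximum number of lines in $\mathbb R^d$ any two of which are orthogonal or form the angle $\arccos\alpha$. Cao, Koolen, Liu and Yang asked for its value. It is at most $2d$ unless $\alpha=1/k$ for an integer $k$. In this paper, we prove that
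\[
N_{1/k}(d)\le 2\lceil k/2\rceil\,\frac{d(d-1)}{k(k-1)}\qquad\text{for } d>Ck^{12},
\]
where $C$ is an absolute constant. Equality holds if and only if a Hadamard matrix of order $2\lceil k/2\rceil$ and a Steiner system $S(2,k,d)$ exist, and we classify the systems attaining it. We show that $N_{1/k}(d)/d^2$ converges for every $k$, find the limit for infinitely many $k$ in each residue class modulo $4$, and determine $N_{1/3}(d)$ for all large $d$. The proofs rest on a structure theorem, with polynomial bounds, for signed graphs with smallest eigenvalue at least $-k$.
\end{abstract}

\noindent\textbf{MSC2020}: 05C50, 05C22, 52C35, 05B20, 05B05

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. A \emph{signed graph} $(G,\sigma)$ is a graph $G$ in which each edge $e$ carries a sign $\sigma(e)$. Its \emph{adjacency matrix} $A$ has entry $1$ at positive edges, $-1$ at negative edges and $0$ elsewhere, and its \emph{eigenvalues} are those of $A$. For $U\subseteq V(G)$, we write $A_U$ for the principal submatrix on $U$.

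For $0<\alpha<1$, let $N_\alpha(d)$ be the maximum number of lines through the origin of $\mathbb R^d$ such that the angle between any two is $\arccos\alpha$ or $90^\circ$. Choose on each line a vector of squared length $1/\alpha$. The Gram matrix is then $A+\alpha^{-1}\mathbf I$ for a signed graph with smallest eigenvalue at least $-1/\alpha$, and it has rank at most $d$. Conversely, every such signed graph gives a line system. Cao, Koolen, Liu and Yang motivated their structure theory for signed graphs by the following problem, and returned to it in \cite{CKLY2}.

\begin{problem}[{\cite[Problem 1.9]{CKLY}}]\label{prob}
Determine $N_\alpha(d)$.
\end{problem}

If $1/\alpha$ is not an integer, then $d\le N_\alpha(d)\le 2d$ by an argument of Neumann (see \cite{LS}). Indeed, for $n>d$ lines, $-1/\alpha$ is an eigenvalue of $A$ with multiplicity at least $n-d$, and so is each of its algebraic conjugates. We therefore take $\alpha=1/k$. Throughout the paper,
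\[
k\ge2\text{ is an integer}\qquad\text{and}\qquad h=2\lceil k/2\rceil .
\]
The letter $C$ always denotes the absolute constant of Theorem \ref{thm:clique}.

Delsarte, Goethals and Seidel \cite{DGS} proved $N_\alpha(d)\le\binom{d+2}{3}$. For fixed $k$, the order of $N_{1/k}(d)$ is $d^2$. The lower bound is due to Larman, Rogers and Seidel \cite{LRS}, and the upper bound follows from a theorem of Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}. The case $k=2$ reduces to root systems \cite{CGSS}. To our knowledge, the leading coefficient was not known for any $k\ge3$. The corresponding problem for equiangular lines with a fixed angle was solved by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}.

To state the results, we need a construction. A \emph{Steiner system} $S(2,k,d)$ is a family of $k$-subsets of $\{1,\dots,d\}$, called blocks, that covers each pair exactly once. A \emph{Hadamard matrix} of order $h$ is a $\pm1$-matrix $H$ of order $h$ with $HH^T=h\mathbf I$. For each block, choose $k$ columns of some Hadamard matrix of order $h$, and regard the $h$ rows as vectors of $\mathbb R^d$ supported on that block. All these vectors have squared length $k$ and mutual inner products in $\{0,\pm1\}$. We call the lines they span a \emph{Steiner--Hadamard system}. For $k\equiv3\pmod4$, this construction appears in Ganzhinov and Sz\"oll\H{o}si \cite[Section 2]{GS}. Our first main result says that no line system is larger.

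\begin{theorem}\label{thm:exact}
If $d>Ck^{12}$, then
\[
N_{1/k}(d)\le h\,\frac{d(d-1)}{k(k-1)} .
\]
Equality holds if and only if there exist a Hadamard matrix of order $h$ and a Steiner system $S(2,k,d)$. Every line system attaining the bound is isometric to a Steiner--Hadamard system.
\end{theorem}

By Wilson's theorem \cite{Wilson}, an $S(2,k,d)$ exists for all large $d$ with $(k-1)\mid(d-1)$ and $k(k-1)\mid d(d-1)$. For $k>2$, a Hadamard matrix of order $h$ can exist only if $k\equiv0,3\pmod4$. The next theorem also treats the other two residue classes. A \emph{Barba matrix} of order $k$ is a $\pm1$-matrix $M$ of order $k$ with $MM^T=(k-1)\mathbf I+\mathbf J$, where $\mathbf J$ is the all-ones matrix. A \emph{conference matrix} of order $n$ is a matrix $M$ with zero diagonal, entries $\pm1$ elsewhere and $MM^T=(n-1)\mathbf I$.

\begin{theorem}\label{thm:limit}
The limit $c_k=\lim_{d\to\infty}N_{1/k}(d)/d^2$ exists, and the following hold.
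\begin{enumerate}
\item $c_k\le\frac{h}{k(k-1)}$, with equality if and only if a Hadamard matrix of order $h$ exists.
\item If $k\equiv1\pmod4$, then $c_k\le\frac1{k-1}$, with equality if a Barba matrix of order $k$ exists.
\item If $k\equiv2\pmod4$ and $k\ge6$, then $c_k\le\frac{k+2}{k(k+1)}$, with equality if a conference matrix of order $k+2$ exists.
\end{enumerate}
In each case, if the matrix exists, then $N_{1/k}(d)=c_kd^2+O_k(d)$.
\end{theorem}

For $\alpha=1/3$, we obtain the exact answer in every large dimension.

\begin{theorem}\label{thm:third}
For all sufficiently large $d$,
\[
N_{1/3}(d)=4\left\lfloor\frac d3\left\lfloor\frac{d-1}2\right\rfloor\right\rfloor-\begin{cases}4,&\text{if }d\equiv5\pmod6,\\0,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Let $q$ be an odd prime power. There exist a conference matrix of order $q+1$ and, if $q\equiv3\pmod4$, a Hadamard matrix of order $q+1$ \cite{Paley}. Barba matrices exist in orders $5$ and $2q^2+2q+1$ \cite{Brouwer}. So Theorem \ref{thm:limit} determines $c_k$ for infinitely many $k$ in each residue class modulo $4$. In particular,
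\[
c_3=\tfrac23,\quad c_4=\tfrac13,\quad c_5=\tfrac14,\quad c_6=c_7=\tfrac4{21},\quad c_8=\tfrac17 .
\]
\item The Hadamard conjecture is equivalent to the statement that $c_k=1/(k-1)$ for all $k$ divisible by $4$. Thus a formula for all $c_k$ would decide that conjecture. We do not determine $c_k$ when the relevant matrix does not exist, the first such case being $k=9$.
\item The exponent $12$ in Theorem \ref{thm:exact} cannot be replaced by a number smaller than $4$; see Remark \ref{rem:threshold}.
\end{enumerate}
\end{remark}

The passage from arbitrary lines to $\{0,\pm1\}$-vectors is provided by the following structure theorem.

\begin{theorem}\label{thm:structure}
Let $(G,\sigma)$ be a signed graph with smallest eigenvalue at least $-k$. There is a $\{0,\pm1\}$-matrix $W$, with columns indexed by $V(G)$, such that $R=A+k\mathbf I-W^TW$ satisfies the following.
\begin{enumerate}
\item $R_{xx}\ge0$ for all $x$, and row $x$ of $R$ is zero whenever $R_{xx}=0$.
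\item Each row of $R$ has at most $Ck^{11}$ nonzero entries.
\item For $U=\{x\mid R_{xx}=0\}$, we have $|V(G)\setminus U|\le Ck^{11}\bigl(\rk(A+k\mathbf I)-\rk(A_U+k\mathbf I)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Approximation by $W^TW$ goes back to Hoffman \cite{Hoffman}. The rows of $W$ play the role of the fat vertices in \cite{KKY,CKLY}, where the bounds come from Ramsey's theorem. The polynomial bound in \textup{(ii)} adapts to signed graphs the method of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} for finding cliques in unsigned graphs. Part \textup{(iii)}, which compares the number of exceptional vertices with the dimension they occupy, is what makes exact results possible.
\end{remark}

The paper is arranged as follows. Section \ref{sec:cliques} finds large positive cliques, and Section \ref{sec:structure} deduces Theorem \ref{thm:structure}. Section \ref{sec:ternary} bounds systems of $\{0,\pm1\}$-vectors. Theorems \ref{thm:exact} and \ref{thm:limit} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:third} in Section \ref{sec:third}.

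\section{Positive cliques}\label{sec:cliques}

\subsection{Definitions}

A \emph{$k$-system} is a finite set $X$ of vectors in a Euclidean space with $(x,x)=\|x\|^2=k$ and $(x,y)\in\{0,\pm1\}$ for distinct $x,y\in X$. Its \emph{rank} is the dimension of its span. Thus $N_{1/k}(d)$ is the largest size of a $k$-system in $\mathbb R^d$. Replacing some vectors by their negatives gives another $k$-system. Two vectors are \emph{positive neighbors} if their inner product is $1$, and a \emph{positive clique} is a set of pairwise positive neighbors.

We call $X$ \emph{$\rho$-acute} if there is a vector $w$ with $\|w\|^2\le\rho$ and $(w,x)\ge1$ for all $x\in X$. This property passes to subsets.

\subsection{Results on acute systems}

As in \cite{JMTZ}, the argument consists of a recursion for sums of eigenvalues, a density increment, and a triple entrywise product in the very dense case. Put $\kappa_j=k^{1/3^j}$ for $j\ge0$.

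\begin{lemma}\label{lem:degree}
In a nonempty $\rho$-acute $k$-system $Z$, some vector has at least $|Z|/\rho-k$ positive neighbors.
\end{lemma}
\begin{proof}
If each vector has at most $\Delta$ positive neighbors, then $|Z|^2\le\rho\,\|\sum_{x\in Z}x\|^2\le\rho|Z|(k+\Delta)$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $P$ be a $k$-system of size $m\ge k^{28/3}$, and let $\kappa=\kappa_j\ge2$ with $j\ge1$. There exist an orthogonal projection $\pi$ of rank at most $\kappa^8$ and a set $P'\subseteq P$ with $|P'|\ge m/2$ such that, for all $x\in P'$,
\[
\|\pi x\|^2\le8\kappa\qquad\text{and}\qquad\sum_{y\in P}(x-\pi x,y)^2\le64\kappa^{-10/3}m .
\]
\end{lemma}
\begin{proof}
We may enlarge the ambient space as needed. Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $\frac1m\sum_{x\in P}xx^T$. Their sum is $k$. For real $t\ge1$, put $S(t)=\sum_{i\le t}\theta_i$, and let $\pi_t$ be the projection onto the span of the first $\lfloor t\rfloor$ eigenvectors. The mean of $\|\pi_tx\|^2$ over $P$ is $S(t)$.

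The Gram matrix of the tensors $x^{\otimes3}$ is that of $P$ plus $(k^3-k)\mathbf I$. So the nonzero eigenvalues of $T=\frac1m\sum_xx^{\otimes3}(x^{\otimes3})^T$ are $\theta_i+(k^3-k)/m$ for $i\le m$. The projection $\pi_t^{\otimes3}$ has rank at most $t^3$. By convexity and Ky Fan's inequality,
\[
S(t)^3\le\frac1m\sum_x\|\pi_tx\|^6=\tr(T\pi_t^{\otimes3})\le S(t^3)+t^3k^3/m .
\]
Put $t_l=\kappa_l^{22/3}$. Then $t_{l+1}^3=t_l$ and $t_lk^3/m\le\kappa_l$. As $S(t_0)\le k$, induction gives $S(t_l)\le2\kappa_l$ for all $l$.

For $i>t_l$ we have $\theta_i\le S(t_l)/\lfloor t_l\rfloor\le4\kappa_l^{-19/3}$. Split the indices $i>t_j$ into the range $i>t_1$ (for $l=1$) and the ranges $t_l<i\le t_{l-1}$ (for $2\le l\le j$). The eigenvalues in the $l$-th range sum to at most $2\kappa_l^3$. Hence
\[
\sum_{i>t_j}\theta_i^2\le8\sum_{l=1}^j\kappa_l^{-10/3}\le16\kappa^{-10/3}.
\]
For $\pi=\pi_{t_j}$, the left side equals $m^{-2}\sum_{x,y}(x-\pi x,y)^2$. By Markov's inequality, each of the two required conditions fails for at most $m/4$ vectors.
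\end{proof}

\begin{lemma}\label{lem:dense}
Let $Q$ be a $k$-system with $|Q|\ge400k$ whose mean has length at least $1-\frac1{200}$. Then $Q$ contains a positive clique of size at least $|Q|/(6k^3)$.
\end{lemma}
\begin{proof}
Put $D_{xy}=1-(x,y)\in\{0,1,2\}$ for $x\ne y$, and $D_{xx}=0$. The Gram matrix is $\mathbf J+(k-1)\mathbf I-D$, so the average entry of $D$ is at most $\frac1{100}+\frac1{400}=\frac1{80}$. Let $Q'$ be the set of vectors whose row of $D$ has average at most $\frac1{40}$. Then $m=|Q'|\ge|Q|/2$, and $a_x=\frac1m\sum_{y\in Q'}D_{xy}\le\frac1{20}$ for $x\in Q'$.

Let $z$ be the mean of $Q'$, and let $\bar a$ be the mean of the $a_x$. For distinct $x,y\in Q'$,
\[
(x-z,y-z)=a_x+a_y-D_{xy}-\bar a-\tfrac{k-1}m\le a_x+a_y-D_{xy}.
\]
Hence $(x-z,y-z)^3\le0.01(a_x+a_y)-0.7D_{xy}$. Similarly $\|x-z\|^2\le k-1+2a_x\le k$. Therefore
\[
0\le\Bigl\|\sum_{x\in Q'}(x-z)^{\otimes3}\Bigr\|^2\le mk^3-0.68\sum_{x,y\in Q'}D_{xy}.
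\]
So the graph on $Q'$ formed by the pairs with $D_{xy}\ne0$ has average valency at most $2k^3$. By Tur\'an's theorem, it has an independent set of size at least $m/(2k^3+1)$.
\end{proof}

\begin{theorem}\label{thm:clique}
There is an absolute constant $C\ge1$ such that every $32k$-acute $k$-system with at least $Ck^{11}$ vectors contains a positive clique of size $1000k^5$.
\end{theorem}
\begin{proof}
We show that there is an integer $k_0\ge1000$ such that, for $k\ge k_0$, every $32k$-acute $k$-system $P_0$ with at least $k^{11}$ vectors contains a positive clique of size $k^6$. The theorem follows with $C=k_0^{11}$. Indeed, if $k<k_0$, we obtain a $k_0$-system by giving each vector an entry $\sqrt{k_0-k}$ in a new coordinate of its own. Assume from now on that $k$ is large.

Let $J$ be the largest index with $\kappa_J\ge2^{48}$. We construct $P_0\supseteq\dots\supseteq P_J$ such that $P_j$ is $32\kappa_j$-acute and $|P_{j+1}|\ge|P_j|/(256\kappa_j)$. Since $3^J\le\log_2k$ and $\prod_j\kappa_j\le k^{3/2}$, all these sets have size at least $k^{19/2}/(\log_2k)^6\ge k^{28/3}$.

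Given $P_j$ with $j<J$, put $m=|P_j|$, $\kappa=\kappa_{j+1}$ and $\rho=32\kappa^3$. Apply Lemma \ref{lem:projection} to $P_j$. By Lemma \ref{lem:degree}, some $x\in P'$ has at least $m/(2\rho)-k\ge m/(4\rho)$ positive neighbors. At most $256\kappa^{-10/3}m\le m/(8\rho)$ vectors $y\in P_j$ satisfy $|(x-\pi x,y)|>\frac12$. Hence at least $m/(8\rho)$ vectors $y\in P_j$ satisfy $(2\pi x,y)\ge1$. As $\|2\pi x\|^2\le32\kappa$, they form a suitable $P_{j+1}$.

Now $P_J$ is $\rho$-acute for $\rho=2^{149}$. Put $m=|P_J|$ and $\varepsilon=\frac1{400}$. Fix an absolute constant $L\ge2$ with $64\varepsilon^{-2}L^{-10/3}<1/(8\rho)$, and apply Lemma \ref{lem:projection} to $P_J$ with a value $\kappa=\kappa_j\in[L,L^3)$. The vectors $\pi x$ with $x\in P'$ lie in a ball of bounded radius and bounded dimension. So $P'$ can be partitioned into at most $K$ parts whose images under $\pi$ have diameter at most $\varepsilon$, where $K$ is an absolute constant. Let $Z$ be the union of the parts of size at least $m/(4K)$. Then $|Z|\ge m/4$.

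By Lemma \ref{lem:degree}, some $x\in Z$ has at least $m/(8\rho)$ positive neighbors in $Z$. By the choice of $L$, one of them, say $y$, satisfies $|(x-\pi x,y)|\le\varepsilon$. Thus $(\pi x,\pi y)\ge1-\varepsilon$, and one of $\pi x,\pi y$ has length at least $1-\varepsilon$. The mean of the corresponding part has length at least $1-2\varepsilon$. Lemma \ref{lem:dense} gives a positive clique of size at least $m/(24Kk^3)\ge k^6$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\subsection{Centers of positive cliques}

Let $X$ be a $k$-system. Put $q=1000k^5$ and $\eta=4k^2/q=1/(250k^3)$. A \emph{center} is the mean $z$ of a positive clique $Q\subseteq X\cup(-X)$ of size $q$. We have $\|z\|^2=(u,z)=1+(k-1)/q$ for $u\in Q$. The vectors $u-z$ have Gram matrix $(k-1)(\mathbf I-\mathbf J/q)$, so
\begin{equation}\label{eq:variance}
\sum_{u\in Q}(v,u-z)^2\le(k-1)\|v\|^2\qquad\text{for every vector }v .
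\end{equation}

\begin{lemma}\label{lem:centers}
Let $z,z'$ be centers and $x\in X$. Then $(x,z)$ is within $\eta$ of $\{0,\pm1\}$, and $(z,z')$ is within $3\eta$ of $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
If $c$ is an integer nearest to a real number $a$, then every integer $n$ satisfies
\begin{equation}\label{eq:round}
|n-c|\le(n-c)^2\le4(n-a)^2 .
\end{equation}
Let $z$ be the mean of $Q$. The first claim is clear if $x$ or $-x$ lies in $Q$. Otherwise $a=(x,z)$ is the mean of the numbers $(x,u)\in\{0,\pm1\}$, $u\in Q$. Averaging \eqref{eq:round} and using \eqref{eq:variance} gives $|a-c|\le4k(k-1)/q\le\eta$.

Next let $a=(z,z')$. By the first claim, for $u\in Q$ there is an integer $n_u$ within $\eta$ of $(u,z')$. By \eqref{eq:round}, $|n_u-c|\le8(z',u-z)^2+8\eta^2$. Averaging gives $|a-c|\le\eta+8k/q+8\eta^2\le3\eta$. Finally $|c|\le1$, as $|a|\le1+\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:structure}}]
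Identify $V(G)$ with a $k$-system $X$ with Gram matrix $A+k\mathbf I$. Choose a maximal, possibly empty, family of centers $z_1,\dots,z_r$ with $|(z_i,z_j)|\le3\eta$ for $i\ne j$. By Lemma \ref{lem:centers}, every center $z$ satisfies $|(z,z_i)|\ge1-3\eta$ for some $i$, and then
\begin{equation}\label{eq:near}
\|z-z_i\|^2\le8\eta\quad\text{or}\quad\|z+z_i\|^2\le8\eta .
\end{equation}
Let $W_{ix}\in\{0,\pm1\}$ be the integer nearest to $(x,z_i)$.

(i) If $W_{ix}\ne0$ for all $i$ in a set $I$ of size $k+1$, then
\[
\Bigl\|x-\sum_{i\in I}W_{ix}z_i\Bigr\|^2\le k-2|I|(1-\eta)+|I|+3\eta|I|^2<0 .
\]
So each column of $W$ has at most $k$ nonzero entries, that is, $R_{xx}\ge0$. Put $x'=x-\sum_iW_{ix}z_i$. For all $y\in X$ and all $i$,
\[
|(x',y)-R_{xy}|\le k\eta\qquad\text{and}\qquad|(x',z_i)|\le\eta+3k\eta\le4k\eta .
\]
It follows that $\|x'\|^2\le R_{xx}+5k^2\eta=R_{xx}+1/(50k)$. If $R_{xx}=0$, then $|R_{xy}|\le\sqrt{1/50}+k\eta<1$, so $R_{xy}=0$.

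(ii) Suppose that $R_{xy}\ne0$ for at least $Ck^{11}$ vectors $y$. After changing signs, they satisfy $(2x',y)\ge1$, where $\|2x'\|^2\le4(k+1)$. By Theorem \ref{thm:clique}, there is a center $z$ with $(x',z)\ge\frac12$. But \eqref{eq:near} gives $|(x',z)|\le4k\eta+\sqrt{8\eta(k+1)}<\frac12$.

(iii) By (ii), a greedy choice gives $Z\subseteq X\setminus U$ with $|Z|\ge|X\setminus U|/(Ck^{11})$ and $R_{xy}=0$ for distinct $x,y\in Z$. Suppose that $\sum_xa_xx=0$ for a real vector $a$ supported on $U\cup Z$. By (i),
\[
0=a^T(A+k\mathbf I)a=\|Wa\|^2+\sum_{x\in Z}R_{xx}a_x^2 ,
\]
so $a$ vanishes on $Z$. Hence $\rk X\ge\rk U+|Z|$, as required.
\end{proof}

\subsection{Reduction to ternary systems}

A $k$-system is \emph{ternary} if it is contained in $\{0,\pm1\}^r$ for some $r$. Note that $r$ may exceed its rank.

\begin{proposition}\label{prop:reduction}
Let $X$ be a $k$-system in $\mathbb R^d$ and let $a>Ck^{11}$ be real. Some subset of $X$ is isometric to a ternary system $Y\subseteq\{0,\pm1\}^r$ of rank $e\le d$ such that
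\[
|Y|\ge|X|-a(d-e),\qquad e\le r\le e(1+k/a),
\]
and each of the $r$ coordinates is nonzero in at least $a$ vectors of $Y$. (We allow $Y=\emptyset$ and $e=r=0$.)
\end{proposition}
\begin{proof}
Choose $Y\subseteq X$ maximizing $|Y|-a\rk Y$, and put $e=\rk Y$. This gives the first inequality, and also
\begin{equation}\label{eq:robust}
|Y\setminus Y'|\ge a(e-\rk Y')\qquad\text{for all }Y'\subseteq Y .
\end{equation}
Apply Theorem \ref{thm:structure} to $Y$. Comparing its part (iii) with \eqref{eq:robust} for $Y'=U$, we obtain $U=Y$. Hence $R=0$, and we may identify $Y$ with the columns of $W$, after deleting the zero rows.

The vectors of $Y$ vanishing at a coordinate $i$ have rank less than $e$. By \eqref{eq:robust}, at least $a$ vectors are nonzero at $i$. Sign them so that their $i$-th entry is $1$. Their mean $z$ lies in the span of $Y$, has $i$-th entry $1$, and satisfies $\|z\|^2\le1+k/a$. So the $i$-th diagonal entry of the orthogonal projection onto this span is at least $(1+k/a)^{-1}$. Taking the trace gives $r\le e(1+k/a)$.
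\end{proof}

\section{Ternary systems}\label{sec:ternary}

Polynomial bounds for $\{0,\pm1\}$-vectors with prescribed inner products were given by Deza and Frankl \cite{DF}. In this section we obtain the sharp bounds needed here.

\subsection{A counting identity}

Let $X\subseteq\{0,\pm1\}^r$ be a $k$-system. For $x,y\in X$, put $s(x,y)=|\supp x\cap\supp y|$, and let $n_s$ be the number of ordered pairs of distinct vectors with $s(x,y)=s$. Write $\Gamma(x)=\{y\in X\mid s(x,y)\ge2\}$; this set contains $x$. For a pair $p=\{i,j\}$ of coordinates, put
\[
\mu_p=|\{x\in X\mid p\subseteq\supp x\}|,\qquad\delta_p=\sum_{x\in X}x_ix_j .
\]
Then $\delta_p\equiv\mu_p\pmod2$ and $\sum_p\mu_p=\binom k2|X|$. Let $\partial X$ be the set of pairs with $\mu_p>0$. Sums over $p$ range over $\partial X$ unless stated otherwise. For $0\le s\le k$, $p\in\partial X$ and $x\in X$, define the nonnegative numbers
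\[
\ell(s)=\lfloor s/2\rfloor\bigl(h-2\lceil s/2\rceil\bigr),\qquad w_p=\frac{(h-\mu_p)^2+(h-1)\delta_p^2}{\mu_p},
\]
\[
\cost(x)=\sum_{p\subseteq\supp x}w_p+\sum_{y\ne x}\ell(s(x,y)).
\]

\begin{lemma}\label{lem:identity}
We have $\sum_{x\in X}\cost(x)=h\bigl(h|\partial X|-\binom k2|X|\bigr)$.
\end{lemma}
\begin{proof}
For $x\ne y$, the number $(x,y)^2$ is $0$ or $1$ according as $s(x,y)$ is even or odd. Hence
\[
\sum_{i<j}x_ix_jy_iy_j=\tfrac12\bigl((x,y)^2-s(x,y)\bigr)=-\lfloor s(x,y)/2\rfloor .
\]
Double counting now gives
\begin{equation}\label{eq:moments}
\sum_p\mu_p^2=\sum_p\mu_p+\sum_s\binom s2n_s,\qquad\sum_p\delta_p^2=\sum_p\mu_p-\sum_s\lfloor s/2\rfloor n_s .
\end{equation}
Add $h-1$ times the second equation to the first. As $\binom s2=(h-1)\lfloor s/2\rfloor-\ell(s)$, we obtain
\begin{equation}\label{eq:basic}
\sum_p\mu_p(h-\mu_p)=(h-1)\sum_p\delta_p^2+\sum_s\ell(s)n_s .
\end{equation}
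Adding $\sum_p(h-\mu_p)^2$ to both sides proves the lemma.
\end{proof}

When a vector $x$ is fixed, we use the following notation. Let $\nu$ be the number of $y\in X$ with $s(x,y)\ge k-1$, including $x$. Of these, let $t$ have the same support as $x$, and let $m_i$ vanish at $i\in\supp x$. Then $\nu=t+\sum_im_i$. For distinct $i,j\in\supp x$,
\begin{equation}\label{eq:local}
\mu_{ij}=\nu-m_i-m_j+g_{ij},
\end{equation}
where $g_{ij}$ counts the vectors $y$ with $i,j\in\supp y$ and $s(x,y)\le k-2$.

\begin{lemma}\label{lem:zero}
If every vector in $\Gamma(x)$ has cost $0$, then $\Gamma(x)$ consists of $h$ vectors with the same support. On that support they form $k$ columns of a Hadamard matrix of order $h$.
\end{lemma}
\begin{proof}
We have $\mu_p=h$ and $\delta_p=0$ for $p\subseteq\supp x$. If $k$ is odd or $k=2$, then $\ell(s)>0$ for $2\le s<k$, so all vectors in $\Gamma(x)$ have the same support.

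Let $k\ge4$ be even. Then $\ell(s)>0$ for $2\le s\le k-2$, so all $g_{ij}$ vanish. By \eqref{eq:local}, all $m_i$ have a common value $m$, and $t=k-(k-2)m$. Thus $(m,t)$ is $(0,k)$ or $(1,2)$. In particular, every vector of cost $0$ shares its support with another vector. Applied to the vectors of $\Gamma(x)$, this rules out $m=1$. So again they all have the same support.

In both cases, $\Gamma(x)$ gives the rows of an $h\times k$ matrix $M$ with entries $\pm1$ and $M^TM=h\mathbf I$. If $h=k$, we are done. If $h=k+1$, then $h\mathbf I-MM^T$ is positive semidefinite of rank one with unit diagonal. It therefore equals $vv^T$ for a $\pm1$-vector $v$, and $(M\ v)$ is a Hadamard matrix.
\end{proof}

\begin{lemma}\label{lem:stability}
If there is no Hadamard matrix of order $h$, then $\sum_x\cost(x)\ge\varepsilon_k|X|$ for some $\varepsilon_k>0$ depending only on $k$.
\end{lemma}
\begin{proof}
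A positive $w_p$ is at least $1/(2h)$, as one sees by treating $\mu_p\le2h$ and $\mu_p>2h$ separately. So a positive cost is at least $1/(2h)$. By Lemma \ref{lem:zero}, each $\Gamma(x)$ contains a vector $y$ of positive cost.

Suppose that $x,x'\in\Gamma(y)$ have cost $0$. Each of them shares at least $k-1$ coordinates with $y$, and all $k$ if $k\le3$. Hence $x'\in\Gamma(x)$. Since $|\Gamma(x)|\le h\binom k2$, the set $\Gamma(y)$ contains at most $h\binom k2$ vectors of cost $0$. So at least $|X|/(1+h\binom k2)$ vectors have positive cost.
\end{proof}

\subsection{\texorpdfstring{The case $k\equiv1\pmod 4$}{The case k = 1 mod 4}}

\begin{proposition}\label{prop:one}
If $k\equiv1\pmod4$, then $\binom k2|X|\le k|\partial X|$.
\end{proposition}
\begin{proof}
Change signs so that each vector has an even number of entries $-1$. Partition $X$ into \emph{classes} according to support. Inner products within a class are congruent to $k$ modulo $4$, so a class $B$ of size $t$ has Gram matrix $(k-1)\mathbf I+\mathbf J$. Hence $t\le k$, and
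\[
F_B:=\frac1t\sum_{x\in B}xx^T=E_B+zz^T,\qquad E_B:=\frac{k-1}t\,\Pi_B .
\]
Here $\Pi_B$ is the orthogonal projection onto the span of $B$, and $z$ is the unit vector in the direction of $\sum_{x\in B}x$. On the support of $B$, the diagonal entries of $E_B$ are $1-z_i^2$.

Assume first that $k\ge9$. Let $O_B$ be $E_B$ with its diagonal replaced by zeros. We use the trace inner product $\langle\cdot,\cdot\rangle$ on matrices. As $\tr E_B=k-1$,
\begin{equation}\label{eq:self}
\langle O_B,O_B\rangle\le(k-1)^2\Bigl(\frac1t-\frac1k\Bigr).
\end{equation}
Put $b(s)=s(s-1)-2\lfloor s/2\rfloor$. This is $s(s-2)$ for even $s$ and $(s-1)^2$ for odd $s$. We claim that, if the supports of distinct classes $B,B'$ meet in a set $T$ of size $s$, then
\begin{equation}\label{eq:cross}
\langle O_B,O_{B'}\rangle\le-b(s)/k .
\end{equation}
Both sides vanish for $s\le1$. Write $E=E_B$ and $E'=E_{B'}$. The matrices $E$, $E'$, $F_B-E$ and $F_{B'}-E'$ are positive semidefinite. Hence
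\[
\langle O_B,O_{B'}\rangle\le\tr(F_BF_{B'})-\sum_{i\in T}(1-z_i^2)(1-z_i'^2)\le\tr(F_BF_{B'})-(s-2).
\]
The last trace is $0$ for even $s$ and $1$ for odd $s$. This proves \eqref{eq:cross} for even $s$. It also proves it for odd $s$ with $5\le s\le k-2$, because the concave function $k(s-3)-(s-1)^2$ is nonnegative at both ends of this range.

Let $s=3$, say $T=\{1,2,3\}$. Up to sign, there are four patterns of $\pm1$ on $T$, and none occurs in both classes. So either one class uses a single pattern, or each uses two.

If $B'$ uses only the pattern $u$, then the restriction of $E'$ to $T$ is $E'_{11}uu^T$ with $E'_{11}\ge\frac23$. Extend $u$ by zeros. Since $u^TEu\le u^TF_Bu=1$ and $\sum_{i\in T}E_{ii}\ge2$,
\[
\langle O_B,O_{B'}\rangle=E'_{11}\Bigl(u^TEu-\sum_{i\in T}E_{ii}\Bigr)\le-\tfrac23 .
\]
If each class uses two patterns, then after relabeling $x_1=x_2$ on $B$ and $x_1=-x_2$ on $B'$. The first two rows of $E$ are equal, those of $E'$ are opposite, and $E_{11},E'_{11}\ge\frac12$. Thus $\langle O_B,O_{B'}\rangle=-2E_{11}E'_{11}\le-\frac12$. As $b(3)/k\le\frac49$, this proves \eqref{eq:cross}.

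Now expand the squared norm of $\sum_B|B|O_B$. By \eqref{eq:self} and \eqref{eq:cross},
\[
\sum_{s<k}b(s)n_s\le(k-1)^2\sum_B|B|(k-|B|)=(k-1)^2\bigl((k-1)|X|-n_k\bigr).
\]
That is, $\sum_{s\le k}b(s)n_s\le(k-1)^3|X|$. By \eqref{eq:moments},
\[
\sum_p(\mu_p^2+\delta_p^2)=2\sum_p\mu_p+\frac12\sum_sb(s)n_s\le\Bigl(k+\frac1k\Bigr)\sum_p\mu_p .
\]
On the other hand, $(k-\mu_p)^2+\delta_p^2\ge1$ by parity. Summing over $\partial X$ gives $(k^2-1)|\partial X|\ge(k-\frac1k)\sum_p\mu_p$, which is the assertion.

It remains to treat $k=5$. Let $\gamma_p$ be the number of ordered pairs of vectors whose supports are different and both contain $p$. As $\ell(s)\ge\frac23\binom s2$ for $s\le4$, equation \eqref{eq:basic} gives $\sum_p\bigl(\mu_p(6-\mu_p)-5\delta_p^2-\frac23\gamma_p\bigr)\ge0$. It suffices to show that each summand is at most $8(5-\mu_p)$, or equivalently that
\[
(\mu_p-4)(10-\mu_p)\le5\delta_p^2+\tfrac23\gamma_p .
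\]
This is clear for $\mu_p\le5$. Let $\mu_p\ge6$. If a class $B$ whose support contains $p$ had size $5$, then a vector $y\notin B$ with $p\subseteq\supp y$ would satisfy $1\ge y^TF_By\ge\frac45\cdot2$. So these classes have size at most $4$. Then $\gamma_p\ge\mu_p(\mu_p-4)$, and the inequality follows.
\end{proof}

\subsection{\texorpdfstring{The case $k\equiv2\pmod 4$}{The case k = 2 mod 4}}

\begin{proposition}\label{prop:two}
If $k\equiv2\pmod4$ and $k\ge6$, then $\binom{k+1}2|X|\le(k+2)|\partial X|$.
\end{proposition}
\begin{proof}
Put $\tau=\frac{k^2}{k+2}=k-2+\frac4{k+2}<k-1$. By Lemma \ref{lem:identity}, we must show that the average cost is at least $\tau$. We use three facts.
\begin{itemize}
\item Vectors with the same support are orthogonal. As $4\nmid k$, each support occurs at most twice.
\item For $2\le s\le k-2$, we have $\ell(s)\ge k-2$ if $s$ is even, and $\ell(s)\ge k-4$ if $s$ is odd.
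\item We have $w_p\ge\frac k{k+1}$ if $\mu_p$ is odd, and $w_p\ge\frac4{k+2}$ if $\mu_p\ne k$.
\end{itemize}
In Steps 1--3, $x$ is a vector with $\cost(x)<\tau$.

\smallskip\noindent\emph{Step 1: every $y\in\Gamma(x)$ satisfies $s(x,y)\ge k-1$.}
List the sets $\supp x\cap\supp y$ of size between $2$ and $k-2$, with multiplicity, as $T_1,\dots,T_g$, and suppose that $g\ge1$. Since $\sum_i\ell(|T_i|)<k-1$, either $g=1$, or $k=6$, $g=2$ and $|T_1|=|T_2|=3$.

Suppose that $g=1$ and $|T_1|$ is odd. Take three points of $T_1$ and three of $\supp x\setminus T_1$. By \eqref{eq:local}, exactly ten of the twenty triangles on these points have an odd sum of the values $\mu_p$. Each pair lies in four triangles, so at least three of the $\mu_p$ are odd. Then $\cost(x)\ge k-4+\frac{3k}{k+1}\ge\tau$, a contradiction.

In the other cases $\sum_i\ell(|T_i|)\ge k-2$, so $\mu_p=k$ for all $p\subseteq\supp x$. By \eqref{eq:local}, $g_{ab}+g_{cd}=g_{ac}+g_{bd}$ for all distinct $a,b,c,d\in\supp x$. If $g=1$ or $|T_1\cap T_2|\ge2$, this fails when $a,b$ lie in every $T_i$ and $c,d$ in none. Otherwise it fails for $a,b\in T_1\setminus T_2$ and $c,d\in T_2\setminus T_1$. This proves Step 1. In particular $\nu=|\Gamma(x)|$, and all $g_{ij}$ vanish.

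\smallskip\noindent\emph{Step 2: $\nu\ge k+1$, and if $k=6$, then $\nu=8$, $t=2$ and all $m_i=1$.}
The mean of $\mu_p$ over $p\subseteq\supp x$ is $t+(\nu-t)(k-2)/k$. If $\nu\le k$, this is at most $k-2+4/k$. The function $(k-\mu)^2/\mu$ is convex, and decreasing on $(0,k]$. So we would have
\[
\cost(x)\ge\frac{2(k-1)(k-2)^2}{k^2-2k+4}\ge k-1 .
\]
Thus $\nu\ge k+1$.

Now let $k=6$, so that $\tau=\frac92$. The fifteen values $\mu_p$ sum to $10\nu+5t$, and at most five of them are odd. Suppose that the $m_i$ do not all have the same parity. By \eqref{eq:local}, $\nu$ is even and exactly five values are odd. Now $w_p\ge\frac67$ for $\mu_p=7$, $w_p\ge\frac65$ for the other odd values, and $w_p\ge\frac12$ for $\mu_p\ne6$. So five values equal $7$ and ten equal $6$. Then $10\nu+5t=95$ and $\nu=9$, a contradiction.

Hence the $m_i$ have the same parity. It follows that $\nu$ is even, $t=2$ and $\sum_{p\subseteq\supp x}(\mu_p-6)=10(\nu-8)$. Note that $w_p\ge\max\{(\mu_p-6)/4,(6-\mu_p)/2\}$. This forces $\nu=8$, so $\sum_im_i=6$. If all $m_i$ are even, then at least three vanish, and at least three values $\mu_p$ equal $8$. The positive deviations from $6$ then total at least $6$, and so do the negative ones. This gives $\cost(x)\ge\frac64+\frac62=\tau$. Therefore all $m_i$ are odd, and equal to $1$.

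\smallskip\noindent\emph{Step 3: the total cost of $\Gamma(x)$ is at least $\tau\nu$.}
Put $L=\nu-5$ if $k\ge10$, and $L=5$ if $k=6$. Then
\begin{equation}\label{eq:L}
2L(k-2)\ge\tau\nu .
\end{equation}
For $k=6$ this reads $40\ge36$. For $k\ge10$ it follows from $2L/\nu\ge\frac{12}{11}>\frac{k^2}{k^2-4}$.

For each $y\in\Gamma(x)$ with support $(\supp x\setminus\{i\})\cup\{j\}$, where $j\notin\supp x$, draw an edge $ij$. This gives a bipartite multigraph with $\nu-t$ edges and multiplicities at most $2$.

Suppose that it has two disjoint edges $ij$ and $i'j'$. Let $a$ and $b$ be the multiplicities of $ij'$ and $i'j$. Every other edge is disjoint from $ij$ or from $i'j'$. So the number of pairs of disjoint edges is at least
\[
1+(\nu-t-2-a-b)+ab\ge\nu-5 .
\]
For $k=6$, the six edges have distinct ends in $\supp x$, so there are at least $5$ such pairs. Each pair comes from two vectors sharing $k-2$ coordinates, and contributes $2(k-2)$ to the total cost. We are done by \eqref{eq:L}.

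Otherwise all edges have a common end. This end is not a point $i\in\supp x$, since then $\mu_p\le2$ and $w_p\ge(k-2)^2/2>\tau$ for $i\in p\subseteq\supp x$. So all supports in $\Gamma(x)$ lie in a set $S=\supp x\cup\{j\}$ of size $k+1$.

Suppose that the support of some vector outside $\Gamma(x)$ meets $S$ in at least two points. Then it meets $S$ in exactly a pair $p=\{i,j\}$. Let $u$ vectors inside $\Gamma(x)$ and $v\ge1$ vectors outside have supports containing $p$. Then $u=\nu-t-m_i\ge L\ge5$. Each inside vector shares exactly $p$ with each outside vector and is orthogonal to it, so $|\delta_p|=|u-v|$. Thus each of the $u$ inside vectors has cost at least
\[
(k-2)v+(k-1)\frac{(u-v)^2}{u+v}\ge2(k-2),
\]
and we are again done by \eqref{eq:L}.

In the remaining case, the vectors of $\Gamma(x)$ have the same cost in $X$ as in the system $\Gamma(x)$. Its Gram matrix has rank at most $k+1$ and trace $\nu k$. Hence $\nu^2k^2/(k+1)\le\nu k^2+\nu(\nu-1)$, which gives $\nu\le k+2$. At least three different supports occur, so $\partial\Gamma(x)$ consists of all pairs in $S$. By Lemma \ref{lem:identity}, the total cost is $k\bigl(k\binom{k+1}2-\nu\binom k2\bigr)\ge k^2\ge\tau\nu$. This proves Step 3.

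\smallskip
Finally, let $x,x'$ both have cost less than $\tau$, and suppose that $\Gamma(x)$ meets $\Gamma(x')$. By Step 1, $s(x,x')\ge k-2\ge2$, hence $s(x,x')\ge k-1$, and therefore $\Gamma(x)=\Gamma(x')$. So the vectors of cost less than $\tau$ are covered by disjoint sets of average cost at least $\tau$. The proposition follows.
\end{proof}

\section{\texorpdfstring{Proofs of Theorem \ref{thm:exact} and Theorem \ref{thm:limit}}{Proofs of the main theorems}}\label{sec:proofs}

Put $f(n)=h\,\frac{n(n-1)}{k(k-1)}$. By Lemma \ref{lem:identity}, every $k$-system $Y\subseteq\{0,\pm1\}^r$ satisfies
\begin{equation}\label{eq:f}
h\binom k2\bigl(f(r)-|Y|\bigr)=h^2\Bigl(\binom r2-|\partial Y|\Bigr)+\sum_{y\in Y}\cost(y)\ge(h-1)\sum_p\delta_p^2 .
\end{equation}
In particular $|Y|\le f(r)$. Also, for $d>k$ and $0\le e<d$,
\begin{equation}\label{eq:slope}
f(d)-f(e)\ge\frac{d-1}{k-1}(d-e)>\frac dk(d-e).
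\end{equation}
We first show that, for a nearly extremal system, Proposition \ref{prop:reduction} uses no extra coordinates.

\begin{lemma}\label{lem:fullrank}
Let $d>Ck^{12}$, and let $X$ be a $k$-system in $\mathbb R^d$ with $|X|\ge f(d)-d$. For some $e\le d$, a subset of $X$ is isometric to a system $Y\subseteq\{0,\pm1\}^e$ with $|Y|\ge|X|-\frac dk(d-e)$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:reduction} with $a=d/k$. We must show that $r=e$. We have $r-e\le k^2$, and $|Y|\ge f(e)-d$ by \eqref{eq:slope}. As $h\le2(k-1)$ and $r+e\le3d$,
\[
f(r)-|Y|\le\tfrac2k\cdot k^2\cdot3d+d\le7kd .
\]
Suppose that $r>e$. The matrix $\sum_{y\in Y}yy^T$ is then singular, and its diagonal entries are at least $a$. So its off-diagonal part, whose entries are the $\delta_p$, has an eigenvalue at most $-a$. Hence $2\sum_p\delta_p^2\ge a^2$, and \eqref{eq:f} gives $f(r)-|Y|\ge a^2/(2k^2)$. It follows that $d\le14k^5$, a contradiction.
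\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exact}}]
Let $X$ be a $k$-system in $\mathbb R^d$ with $|X|\ge f(d)$, and take $Y$ and $e$ from Lemma \ref{lem:fullrank}. Then $f(e)\ge|Y|\ge f(d)-\frac dk(d-e)$, so $e=d$ by \eqref{eq:slope}. Thus $X$ is isometric to $Y$, and $|X|=f(d)$. By \eqref{eq:f}, every pair of coordinates lies in $\partial Y$ and every vector has cost $0$. By Lemma \ref{lem:zero}, $Y$ spans a Steiner--Hadamard system. Conversely, such a system has $f(d)$ lines.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
Let $c$ be the supremum of $|Y|/(r(r-1))$ over all $r\ge k$ and all $k$-systems $Y\subseteq\{0,\pm1\}^r$. It is positive, and it is finite by \eqref{eq:f}.

Fix such a $Y$. By Wilson's theorem, for large $d$ there is an $S(2,r,v)$ with $d-r^2\le v\le d$. Place a copy of $Y$ on each block. Vectors from different copies share at most one coordinate, so we obtain a $k$-system. Hence
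\begin{equation}\label{eq:lower}
N_{1/k}(d)\ge\frac{|Y|}{r(r-1)}\,d^2-O_r(d).
\end{equation}
For the upper bound, let $d$ be large and apply Proposition \ref{prop:reduction} with $a=cd$ to a largest system. By convexity in $e\in[0,d]$,
\begin{equation}\label{eq:upper}
N_{1/k}(d)\le ce^2(1+k/a)^2+a(d-e)\le c\,(d+k/c)^2 .
\end{equation}
So $c_k$ exists and equals $c$.

The upper bounds in (i), (ii) and (iii) follow from Lemma \ref{lem:identity}, Proposition \ref{prop:one} and Proposition \ref{prop:two}, since $|\partial Y|\le\binom r2$. If there is no Hadamard matrix of order $h$, the bound in (i) is strict by Lemma \ref{lem:stability}.

It remains to attain the bounds. In (i), $k$ columns of a Hadamard matrix give $h$ vectors in $\{\pm1\}^k$. In (ii), a Barba matrix gives $k$ vectors in $\{\pm1\}^k$. In (iii), delete the first column of a conference matrix of order $k+2$. The last $k+1$ rows have $k$ nonzero entries and mutual inner products $\pm1$. The first row has $k+1$ nonzero entries and is orthogonal to the others. Replacing one of its entries by $0$ gives a $k$-system of $k+2$ vectors in $\{0,\pm1\}^{k+1}$. In each case the supremum $c$ is attained, so \eqref{eq:lower} and \eqref{eq:upper} give the error term $O_k(d)$.
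\end{proof}

\begin{remark}\label{rem:threshold}
A standard construction with quadratic forms shows that $d$ must be large in Theorem \ref{thm:exact}. Let $k$ be a power of $2$, and let $\mathrm{Tr}:\mathbb F_k\to\mathbb F_2$ be the trace. For $b,c\in\mathbb F_k^3$, consider the vector with entries
\[
k^{-1}(-1)^{\mathrm{Tr}(b_1u_2u_3+b_2u_1u_3+b_3u_1u_2+c\cdot u)},\qquad u\in\mathbb F_k^3 .
\]
For $b\ne0$, the polar form of the exponent has radical $\mathbb F_kb$, so the sum of the signs is $0$ or $\pm k^2$. For $b=0$ and $c\neq0$, it is $0$. Hence these $k^6$ vectors form a $k$-system in dimension $k^3$. Taking $k-1$ orthogonal copies gives $N_{1/k}(d)\ge d^2/(k-1)>f(d)$ for $d=k^3(k-1)$.
\end{remark}

\section{\texorpdfstring{Lines with angles $\arccos\frac13$ and $90^\circ$}{Lines with angles arccos(1/3) and 90 degrees}}\label{sec:third}

In this section $k=3$, so $f(d)=\frac23d(d-1)$. Let $D(d)$ be the maximum number of edge-disjoint triangles in $K_d$. It is known \cite{Spencer} that $D(d)=\lfloor\frac d3\lfloor\frac{d-1}2\rfloor\rfloor$, except that it is smaller by $1$ when $d\equiv5\pmod6$. Equivalently,
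\begin{equation}\label{eq:packing}
2d(d-1)-12D(d)=\begin{cases}0,&\text{if }d\equiv1,3\pmod6,\\2d,&\text{if }d\equiv0,2\pmod6,\\2d+4,&\text{if }d\equiv4\pmod6,\\16,&\text{if }d\equiv5\pmod6.\end{cases}
\end{equation}
Theorem \ref{thm:third} states that $N_{1/3}(d)=4D(d)$ for large $d$.

\begin{lemma}\label{lem:three}
Every $3$-system $X\subseteq\{0,\pm1\}^d$ has at most $4D(d)$ vectors.
\end{lemma}
\begin{proof}
A support carries at most four vectors. If it carries at least three, then $x_ix_j$ takes both signs on each of its pairs $\{i,j\}$. So no other support contains such a pair, and we may add the fourth vector if it is missing.

Let $\Lambda$ be the graph on the $d$ coordinates formed by the pairs that lie in no support carrying four vectors. Let $X'$ be the set of vectors on the remaining supports, and put $n'=|X'|$. These supports are triangles of $\Lambda$, each carrying at most two vectors. Put $\varphi(i)=2\deg_\Lambda(i)-|\{x\in X'\mid x_i\ne0\}|$. Then
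\[
\Phi:=2d(d-1)-3|X|=4|E(\Lambda)|-3n'=\sum_i\varphi(i).
\]
We must show that $\Phi$ is at least the value in \eqref{eq:packing}.

Fix $i$. Sign the vectors of $X'$ that are nonzero at $i$ so that $x_i=1$, and delete this entry. The resulting vectors have nonpositive mutual inner products, and their supports form a multigraph on the neighbors of $i$. A component with $c\ge3$ vertices has an irreducible Gram matrix of rank at most $c$. By the Perron--Frobenius theorem, it has at most $c+1$ edges. A component with two vertices has at most two edges. So a component with $c$ vertices contributes at least $\max\{2,c-1\}$ to $\varphi(i)$. Consequently $\varphi(i)$ is at least $0$, $2$, $3$, $4$ when $\deg_\Lambda(i)$ is at least $0$, $1$, $4$, $5$, respectively. All valencies of $\Lambda$ are congruent to $d-1$ modulo $2$, so this settles $d\equiv0,1,2,3\pmod6$.

Let $d\equiv4\pmod6$. As $\Phi\ge2d$ and $3\mid\Phi$, we need only exclude $\Phi=2d+1$. In that case all valencies are $1$ or $3$. If $v$ vertices have valency $3$, then $4v-3n'=1$. So $n'>0$ and $v\ge3$. The triangles of $\Lambda$ fall into vertex-disjoint groups, each on at most four vertices, all of valency $3$. Within a group, vectors with different supports are orthogonal. So $X'$ is linearly independent and $n'\le v$. Then $4v-3n'\ge3$, a contradiction.

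Let $d\equiv5\pmod6$. Then $\Phi\equiv|E(\Lambda)|\equiv1\pmod3$. Suppose that $\Phi\le13$. At most six vertices are not isolated, so all valencies are $0$, $2$ or $4$, and $\varphi(i)\ge\frac34\deg_\Lambda(i)$. Hence $\Lambda$ has $4$ or $7$ edges. In the first case $\Lambda$ is a $4$-cycle, apart from isolated vertices, and $\Phi=16$. In the second case $n'\ge5$, so at least three triangles are supports. Deleting the edges of one leaves a $4$-cycle, which must then meet it in two opposite vertices. So $\Lambda$ consists of three triangles on a common edge $\{i,j\}$. Vectors on different triangles have opposite values of $x_ix_j$, so at most two triangles are supports. This contradiction proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:third}}]
Placing four vectors on each of $D(d)$ edge-disjoint triangles gives $N_{1/3}(d)\ge4D(d)$. Let $d$ be large, and let $X$ be a largest $3$-system in $\mathbb R^d$. By \eqref{eq:packing}, $|X|\ge f(d)-(2d+4)/3$, so Lemma \ref{lem:fullrank} applies. If $e<d$, then by convexity in $e$,
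\[
|X|\le f(e)+\tfrac d3(d-e)\le f(d-1)+\tfrac d3=f(d)-d+\tfrac43,
\]
which is impossible. So $e=d$, and $X$ is isometric to a system in $\{0,\pm1\}^d$. Lemma \ref{lem:three} gives $|X|\le4D(d)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDKS} I. Balla, F. Dr\"axler, P. Keevash and B. Sudakov, Equiangular lines and spherical codes in Euclidean space, \emph{Invent. Math.} 211 (2018), 179--212.
\bibitem{Brouwer} A. E. Brouwer, An infinite series of symmetric designs, Report ZW 202/83, Mathematisch Centrum, Amsterdam, 1983.
\bibitem{CGSS} P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, Line graphs, root systems, and elliptic geometry, \emph{J. Algebra} 43 (1976), 305--327.
\bibitem{CKLY} M.-Y. Cao, J. H. Koolen, J.-Y. Liu and Q. Yang, A structure theory for signed graphs with fixed smallest eigenvalue, arXiv:2602.20783.
\bibitem{CKLY2} M.-Y. Cao, J. H. Koolen, J.-Y. Liu and Q. Yang, Signed graphs with fixed smallest eigenvalue at least $-3$ and their lattices, arXiv:2607.02951.
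\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, Bounds for systems of lines, and Jacobi polynomials, \emph{Philips Res. Rep.} 30 (1975), 91--105.
\bibitem{DF} M. Deza and P. Frankl, Bounds on the maximum number of vectors with given scalar products, \emph{Proc. Amer. Math. Soc.} 95 (1985), 323--329.
\bibitem{GS} M. Ganzhinov and F. Sz\"oll\H{o}si, Biangular lines revisited, \emph{Discrete Comput. Geom.} 66 (2021), 1113--1142.
\bibitem{Hoffman} A. J. Hoffman, On signed graphs and gramians, \emph{Geom. Dedicata} 6 (1977), 455--470.
\bibitem{JTYZZ} Z. Jiang, J. Tidor, Y. Yao, S. Zhang and Y. Zhao, Equiangular lines with a fixed angle, \emph{Ann. of Math.} 194 (2021), 729--743.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.
\bibitem{KKY} H. K. Kim, J. H. Koolen and J. Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.} 504 (2016), 1--13.
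\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, On two-distance sets in Euclidean space, \emph{Bull. London Math. Soc.} 9 (1977), 261--267.
\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.
\bibitem{Paley} R. E. A. C. Paley, On orthogonal matrices, \emph{J. Math. Phys.} 12 (1933), 311--320.
\bibitem{Spencer} J. Spencer, Maximal consistent families of triples, \emph{J. Combin. Theory} 5 (1968), 1--8.
\bibitem{Wilson} R. M. Wilson, An existence theory for pairwise balanced designs, III, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.
\end{thebibliography}

\end{document}
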